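\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\config}{config}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\cel}{cell}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sd}{sd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand*\strong[1]{\textbf{\textit{#1}}}

\begin{document}
\title[Disks in a strip, syzygies, Koszulness]{Configuration spaces of disks in a strip: integral presentations, syzygies, and Koszulness}
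\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert and Manin showed that the integral homology of the configuration spaces of unit disks in a strip of width $w$ is a finitely generated twisted algebra. We give a finite presentation over $\Z$ and compute all the higher syzygies, together with their symmetric group actions. The $i$th syzygies involve at most $w+i\lfloor w/2\rfloor$ disks, and this bound is attained for all $i\ge1$ and $w\ge2$. The associated graded algebra is Koszul, and is isomorphic to the algebra itself exactly when $w!$ is invertible in the coefficients. Finally, we extend the bounds to strips with cross-section $\R\times N$, and show that for a general cross-section even finite generation fails.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\config(n,w)$ be the space of placements of $n$ labeled, non-overlapping disks of diameter $1$ in $\R\times[0,w]$. Setting two configurations side by side defines the \strong{concatenation product}, which makes
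\[A_w=H_*(\config(-,w);\Z)\]
into a noncommutative twisted algebra. Our aim is to determine the generators of this algebra, the relations among them, the relations among the relations, and so on. Throughout, $w\ge2$ is an integer and $h=\lfloor w/2\rfloor$.

These spaces were introduced by Alpert, Kahle and MacPherson \cite{AKM}. Alpert and Manin \cite[Theorems A and B]{AM} found a basis for the homology and deduced that $A_w$ is generated by classes on at most $3w/2$ disks. They gave a presentation for $w=2$, noting that the failure of Maschke's theorem over $\Z$ already causes trouble there. Wawrykow \cite{Waw} then proved that $A_w\otimes\Q$ is finitely presented for every $w$, with bounds on the presentation degree. His generators are obtained by averaging, so the argument needs denominators.

We work over $\Z$ and treat syzygies of all orders at once. They are measured by the groups $\Tor_i=\Tor_i^{A_w}(\Z,\Z)$: the group $\Tor_1$ records minimal generators, and $\Tor_2$ records minimal relations. Each is graded by the number of disks $n$ and the homological degree $j$.

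\subsection{Main results}
Our first theorem gives the ranks of all these groups. For a permutation with $m$ cycles, write $\lambda_1\ge\dots\ge\lambda_m$ for the cycle lengths, and put $\lambda_k=0$ for $k>m$.

\begin{thmA}\label{thm:syz}
For every $i\ge1$, the group $\Tor_i$ is free abelian of finite rank. Its part on $n$ disks vanishes outside two homological degrees.
\begin{enumerate}[(a)]
\item In degree $n-i$, its rank is the number of permutations in $S_n$ with $m=i$ and $\lambda_1+\lambda_2\le w$. This is nonzero if and only if $i\le n\le w+\max(i-2,0)h$.
\item In degree $n-i-1$, its rank is the number of permutations in $S_n$ with $m\ge i+2$ and
\[\lambda_1+\dots+\lambda_{m-i}\le w<\lambda_1+\dots+\lambda_{m-i+1}.\]
This is nonzero if and only if $w+i\le n\le w+ih$.
\end{enumerate}
In particular, $A_w$ is finitely presented over $\Z$, with generators on at most $w+h$ disks and relations on at most $w+2h$ disks. Neither bound can be lowered.
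\end{thmA}

The finite generation theorem of \cite{AM} is the upper bound in the case $i=1$. For an example with $i=2$, the algebra $A_3$ has one minimal relation on two disks, three on three disks, eleven on five disks, and no others.

To write down the relations we use the cycles of \cite{AM}, which are defined algebraically in \S\ref{S:wheels}. A \strong{wheel} is a torus of configurations in which some disks orbit one another. A \strong{cluster} $X$ is a set of wheels with disjoint label sets. We write $|X|$ for its number of disks and $\#X$ for its number of wheels, and say that $X$ \strong{fits} if $|X|\le w$. The wheels in a cluster are ordered first by size and then by largest label.

A \strong{filter} is a cluster $X$ with $\#X\ge3$ which does not fit, although $X-\min X$ fits. Every proper subcluster of a filter then fits. Moving its wheels past one another gives a class $\phi(X)$ of degree $|X|-2$. We refer to filters and to wheels that fit as \strong{letters}.

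\begin{thmA}\label{thm:pres}
Products of letters span $A_w$, and all relations among such products follow from the following two families, in which brackets are graded commutators.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $[a,b]=0$ whenever the cluster $\{a,b\}$ fits.
\item For every cluster $X$ such that $X-\min X$ is a filter,
\[\sum_b \varepsilon(b,X-b)\,[b,\phi(X-b)]=0.\]
The sum is over those $b\in X$ for which $X-b$ is a filter, and $\varepsilon$ is a Koszul sign.
\end{enumerate}
The twisted algebra $\gr A_w$ associated to the powers of the augmentation ideal is Koszul over $\Z$.
\end{thmA}

The span of the letters is not preserved by relabeling. Theorem \ref{thm:equiv-pres} enlarges it to obtain a presentation by representations of symmetric groups. One would like to avoid this enlargement, and to say that $A_w$ itself is Koszul, with an equivariant grading by word length. This is false over $\Z$, and we determine when it is true.

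\begin{thmA}\label{thm:primes}
Let $\Bbbk$ be a commutative ring and $A=H_*(\config(-,w);\Bbbk)$, with augmentation ideal $\bar A$. The following are equivalent:
\begin{enumerate}[(i)]
\item $w!$ is invertible in $\Bbbk$;
\item $A$ is isomorphic, as a twisted algebra, to the Koszul algebra $\gr A$;
\item the projection $\bar A\to\bar A/\bar A^2$ has an equivariant section.
\end{enumerate}
\end{thmA}

\subsection{Proof ideas}
The cellular chains of the model $\cel(n,w)$ used in \cite{AKM,AM} form the cobar construction on a truncated Hopf algebra, whose primitive elements are spanned by the wheels. In a Poincar\'e--Birkhoff--Witt basis, the differential just splits a cluster in two. We rederive the basis of \cite{AM} in this language, and put it in a form where membership is decided by looking at adjacent pairs of letters. Relations (R1) and (R2) rewrite exactly the forbidden pairs. They therefore form a quadratic Gr\"obner basis, and Priddy's method \cite{Pri} computes every $\Tor_i$.

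Several ingredients have precedents. Dobrinskaya \cite{Dob} modeled complements of diagonal arrangements by cobar constructions. For wheels of size one, (R2) is the generalized Jacobi relation of no-$k$-equal spaces \cite{DT}; see also \cite[\S8]{AM}. Rational relations of this kind appear in \cite{Waw}. For related results on generators and presentations of Yoneda algebras of face rings, see \cite{CS,SV}. Forgetting the symmetric group actions in order to use Gr\"obner bases is the method of shuffle algebras \cite{DK}.

\subsection{Additional results}
\subsubsection*{The symmetric group action}
Theorem \ref{thm:action} identifies both parts of $\Tor_i$ as $\Z[S_n]$-modules. They are explicit subquotients of the regular representation.

\subsubsection*{Other cross-sections}
The first open question in \cite[\S10]{AM} concerns configurations in a bundle with at most $w$ points in each fiber. We consider bundles over the line. For a smooth manifold $M$, let $\config_M(n,w)$ be the space of $n$ distinct labeled points in $\R\times M$, at most $w$ of which lie in any one fiber $\{x\}\times M$. For $M=\R$ this is homotopy equivalent to $\config(n,w)$ \cite{AKM}.

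\begin{thmA}\label{thm:fiber}
\leavevmode
\begin{enumerate}[(a)]
\item Let $M=\R\times N$, where $N$ is the interior of a compact manifold. Let $\Bbbk$ be a field; we also allow $\Bbbk=\Z$ if the ordinary configuration spaces of $M$ have torsion-free homology. Then $A=H_*(\config_M(-,w);\Bbbk)$ is finitely presented, $\gr A$ is Koszul, and $\Tor_i^A(\Bbbk,\Bbbk)$ has finite rank and vanishes on more than $w+ih$ points.
\item There is a once-punctured closed manifold $M$ for which $H_*(\config_M(-,2);\Q)$ is not a finitely generated twisted algebra.
\end{enumerate}
\end{thmA}

\subsection*{Structure of the paper}
Section \ref{sec:setup} describes the chain algebra. Sections \ref{sec:rel} and \ref{sec:syz} prove Theorems \ref{thm:syz} and \ref{thm:pres}. The next two sections are independent of each other: Section \ref{sec:action} treats the symmetric group action and proves Theorem \ref{thm:primes}, while Section \ref{sec:fiber} proves Theorem \ref{thm:fiber}. Section \ref{sec:open} collects some questions.

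\section{Combinatorial and algebraic setup}\label{sec:setup}

\subsection{Twisted algebras and their syzygies}\label{S:tor}
An \strong{FB-module} $V$ assigns a graded module $V(S)$ to each finite set $S$, functorially in bijections. Our labels are always positive integers. We write $V(n)$ for $V(\{1,\dots,n\})$ and $V_{\le w}$ for the part with $|S|\le w$. The tensor product is
\[(V\otimes V')(S)=\bigoplus_{S=T\sqcup T'}V(T)\otimes V'(T'),\]
with the Koszul sign rule, and a \strong{twisted algebra} is a monoid for this product. In all our algebras $A(\emptyset)$ is the ground ring, and $\bar A$ denotes the part on nonempty sets.

When each $A(S)$ is free over the ground ring, $\Tor_i^A$ is the homology of the bar complex $\mathsf B_iA=\bar A^{\otimes i}$. The group $\Tor_i^A(S)$ depends only on the multiplication in $A$. We may therefore compute it using constructions that depend on the order of the labels.

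Suppose $A=\cF/I$, where $\cF$ is the free twisted algebra on an FB-module $V$ with $V(\emptyset)=0$. Since $\bar\cF\otimes_\cF\bar\cF=\bar\cF^2$, we have the usual formulas
\begin{equation}\label{eq:hopf}
\Tor_1^A=\bar A/\bar A^2,\qquad \Tor_2^A=(I\cap\bar\cF^2)/(\bar\cF I+I\bar\cF).
\end{equation}
So every presentation has generators on $n$ labels if $\Tor_1^A(n)\ne0$, and relations on $n$ labels if $\Tor_2^A(n)\neq0$. Conversely, suppose that each $A(n)$ has finite rank, that $\Tor_1^A(n)=0$ for $n>n_1$, and that $\Tor_2^A(n)=0$ for $n>n_2\ge n_1$. Then $V=\bar A_{\le n_1}$ gives a finite presentation with relations on at most $n_2$ labels.

Put $\gr A=\bigoplus_k\bar A^k/\bar A^{k+1}$, and call $k$ the \strong{length}. We say that $\gr A$ is \strong{Koszul} if its $\Tor_i$ is concentrated in length $i$ for every $i$.

\subsection{The cell complex as a cobar construction}
Let $C(S)$ be the free abelian group on the orderings of $S$, written as monomials $x_{s_1}\cdots x_{s_n}$ of degree $n$. Thus $C(n)$ is the regular representation of $S_n$. Juxtaposition makes $C$ a twisted algebra, and declaring each $x_s$ primitive makes it a cocommutative bialgebra. Write $\bar\Delta c=\sum c'\otimes c''$ for the reduced coproduct.

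The \strong{cobar construction} $\Omega C$ is the free twisted algebra on symbols $(c)$, linear in $c\in\bar C$, with
\[\deg(c)=\deg c-1,\qquad \partial(c)=\sum(-1)^{\deg c'}(c'\mid c'').\]
Here a bar denotes the product, and $\partial$ satisfies the Leibniz rule. These are the cells and boundary operator of \cite[\S2.2]{AM}. The subalgebra $\Omega_w=\Omega C_{\le w}$ is thus the cellular chain algebra of $\cel(-,w)$, and by \cite[\S\S2.1--2.3]{AM},
\[A_w=H_*(\Omega_w)\]
as twisted algebras.

\subsection{Wheels and clusters}\label{S:wheels}
For distinct labels $s_1,\dots,s_k$, define $b(s_1)=x_{s_1}$ and
\[b(s_1,\dots,s_k)=b(s_1,\dots,s_{k-1})\,x_{s_k}-(-1)^{k-1}x_{s_k}\,b(s_1,\dots,s_{k-1}).\]
We call this element a \strong{wheel} when $s_1$ is the largest label. Wheels are iterated commutators of primitive elements, so they are primitive. For a cluster $X$, let $c_X\in C$ be the product of its wheels in increasing order of largest label. Then
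\begin{equation}\label{eq:coproduct}
\bar\Delta c_X=\sum_{X=Y\sqcup Z}\varepsilon(Y,Z)\,c_Y\otimes c_Z,
\end{equation}
where $Y$ and $Z$ are nonempty and $\varepsilon(Y,Z)$ is the Koszul sign of the reordering.

\begin{lem}\label{lem:wheels}
The elements $c_X$, for clusters $X$ with label set $S$, form a basis of $C(S)$.
\end{lem}
\begin{proof}
The wheel $b(s_1,\dots,s_k)$ is $x_{s_1}\cdots x_{s_k}$ plus a combination of monomials that begin with a smaller label. So the lexicographically greatest monomial in $c_X$ is the juxtaposition of these leading monomials, and it has coefficient $1$. Each ordering of $S$ arises from exactly one $X$, found by cutting before each left-to-right maximum.
\end{proof}

By \eqref{eq:coproduct}, the wheels on $S$ form a basis for the group $L(S)$ of primitive elements. There are $(|S|-1)!$ of them. Clusters with label set $\{1,\dots,n\}$ therefore correspond to permutations, with wheel sizes corresponding to cycle lengths.

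Abbreviate $(c_X)$ to $(X)$. Then $\Omega_w$ has a basis of \strong{cells} $(Y_1\mid\dots\mid Y_k)$, whose \strong{blocks} $Y_t$ are nonempty clusters that fit and have disjoint label sets. In $\Omega C$ we have
\begin{equation}\label{eq:diff}
\partial(X)=\sum_{X=Y\sqcup Z}(-1)^{|Y|}\varepsilon(Y,Z)\,(Y\mid Z).
\end{equation}
The differential preserves the cluster $Y_1\cup\dots\cup Y_k$; this is a version of the layer decomposition of \cite[\S4]{AM}.

A wheel $b$ that fits gives a cycle $(b)$ in $\Omega_w$, whose class we also call $b$. For a filter $X$, the chain $\partial(X)$ is a cycle in $\Omega_w$ even though $(X)\notin\Omega_w$. Its class is $\phi(X)$.

\section{Generators and relations}\label{sec:rel}

A \strong{word} is a sequence of letters with disjoint label sets. Its \strong{length} is the number of letters, and its cluster is the set of all wheels occurring in it. For a letter $g$, let $\min g$ be its least wheel. A pair of letters $a\,g$ is \strong{forbidden} if $a$ is a wheel, $a<\min g$, and $\{a,\min g\}$ fits. When $g$ is a filter, the last condition follows from the others, since any two wheels of $g$ fit together. A word is \strong{normal} if no two adjacent letters form a forbidden pair.

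\subsection{A basis of normal words}
The following is the basis of \cite[Theorem B]{AM}, with each of their two-wheel filters replaced by a product of two wheels. We give a proof that will also apply in Section \ref{sec:fiber}.

\begin{prop}\label{prop:basis}
The products of normal words form a basis of $A_w$.
\end{prop}
\begin{proof}
Fix a cluster $X$ each of whose wheels fits, and consider the corresponding summand of $\Omega_w$. The \strong{reading} of a cell is the sequence of wheels obtained by listing each block in increasing order. Define the reading of a word in the same way. Cutting a block into an initial and a final segment preserves the reading, and any other splitting increases it lexicographically.

Filter by readings. The associated graded complex is a sum of complexes $G(u)$, one for each ordering $u=u_1\cdots u_m$ of $X$. Call a segment of $u$ \strong{admissible} if it is increasing and fits. Then $G(u)$ has as a basis the ways to cut $u$ into admissible segments, and its differential inserts one more bar.

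A word with reading $u$ gives a cycle in $\Omega_w$ whose cells all have reading at least $u$. Its \strong{leading part} is its component in $G(u)$. We claim that the leading parts of the normal words with reading $u$ form a basis for $H_*(G(u))$. This suffices, because the inclusion of the span of the normal words is then a quasi-isomorphism on associated graded complexes. We use induction on $m$, the cases $m\le1$ being clear.

Suppose first that $u_1u_2$ is not admissible. Then $G(u)=(u_1)\otimes G(u_2\cdots u_m)$. No filter begins with $u_1u_2$, so a word with reading $u$ begins with the letter $u_1$, and its first pair is not forbidden. The claim follows by induction.

Now suppose that $u_1u_2$ is admissible, so that a normal word with reading $u$ must begin with a filter. Let $D\subset G(u)$ be spanned by the cells
\[(u_1Y\mid\cdots)\quad\text{and}\quad(u_1\mid Y\mid\cdots)\]
for which $Y$ is nonempty and $u_1Y$ is admissible. This is a subcomplex, and the cells of the second kind span a smaller subcomplex $D'$. The component of the differential from the first kind to the second matches the two bases up to sign. Thus $D$ is the cone of an isomorphism between $D/D'$ and $D'$, and is acyclic.

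The remaining cells are $(u_1\mid u_2\cdots u_r\mid\cdots)$, where $u_2\cdots u_r$ is admissible and $u_1\cdots u_r$ is not. This says precisely that $u_1<\dots<u_r$ is a filter. No filter properly contains another, so there is at most one such $r$. If there is none, then $G(u)$ is acyclic and there are no normal words with reading $u$. Otherwise,
\[G(u)/D=(u_1\mid u_2\cdots u_r)\otimes G(u_{r+1}\cdots u_m).\]
The leading part of the filter is $\sum_t\pm(u_1\cdots u_t\mid u_{t+1}\cdots u_r)$, and only the term $t=1$ survives modulo $D$. Any normal word may follow a filter, so induction again proves the claim.
\end{proof}

\subsection{Rewriting}
\begin{lem}\label{lem:relations}
Relations \textup{(R1)} and \textup{(R2)} hold in $A_w$.
\end{lem}
\begin{proof}
By \eqref{eq:diff}, $\partial(\{a,b\})=\pm[a,b]$. If $\{a,b\}$ fits, this is a boundary in $\Omega_w$.

Suppose that $X-\min X$ is a filter, and let $m=\#X\ge4$. The $m-2$ greatest wheels of $X$ fit together, hence so does every subcluster with at most $m-2$ wheels. In particular, each $X-b$ either fits or is a filter. Up to a chain in $\Omega_w$, the chain $\partial(X)$ equals
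\[\sum_{b\in X}\varepsilon(b,X-b)\Bigl((-1)^{|b|}(b\mid X-b)+(-1)^{(|b|+1)|X-b|}(X-b\mid b)\Bigr).\]
Applying $\partial$ and using $\partial^2=0$ shows that $\sum_b\varepsilon(b,X-b)[b,\partial(X-b)]$ is a boundary in $\Omega_w$. The terms for which $X-b$ fits are boundaries themselves, and the others give (R2).
\end{proof}

Order the letters made from a given cluster by their least wheels. Among letters with the same least wheel, put the wheel itself first and order the filters arbitrarily. Order words with a given cluster and length lexicographically.

\begin{lem}\label{lem:rewrite}
Modulo \textup{(R1)} and \textup{(R2)}, every word that is not normal is an integer combination of greater words with the same cluster and length.
\end{lem}
\begin{proof}
A forbidden pair $a\,g$ appears with coefficient $\pm1$ in (R1) for $\{a,g\}$ if $g$ is a wheel, and in (R2) for $g\cup\{a\}$ if $g$ is a filter. In both cases $a$ is the least wheel involved. Every other term of the relation is a two-letter word which begins with a different wheel or with a filter, and so is greater than $a\,g$.
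\end{proof}

There are finitely many words with a given cluster, so rewriting terminates in a combination of normal words. By Proposition \ref{prop:basis} these are independent in $A_w$. This proves the first assertion of Theorem \ref{thm:pres}. It also shows that the algebra $A_w$ is graded by cluster and by length, although these gradings need not be equivariant.

\subsection{An equivariant presentation}
The second greatest wheel of a filter has at most $h$ disks, since it fits together with the greatest. Hence a filter has at most $w+h$ disks, and a cluster in (R2) has at most $w+2h$. For $w<|S|\le w+h$, define
\[E(S)=\{c\in C(S):\bar\Delta c\in C_{\le w}\otimes C_{\le w}\},\]
and put $E(S)=0$ otherwise. This is an FB-module, and sending $c$ to the class of $\partial(c)$ is an equivariant map $E\to A_w$. Place $L(S)$ in degree $|S|-1$ and $E(S)$ in degree $|S|-2$. Write $\phi(X)$ for $c_X$ regarded as an element of $E$.

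\begin{thm}\label{thm:equiv-pres}
The twisted algebra $A_w$ is presented by the generators $L_{\le w}\oplus E$, subject to all relabelings of \textup{(R1)}, \textup{(R2)}, and
\begin{enumerate}[label=\textup{(R0)}]
\item $\phi(X)=\partial(X)$ whenever $c_X\in E$ and $\#X\le2$.
\end{enumerate}
The right side of \textup{(R0)} is zero if $\#X=1$, and is $\pm[a,b]$ if $X=\{a,b\}$.
\end{thm}
\begin{proof}
The relations hold in $A_w$, hence so do their relabelings. By \eqref{eq:coproduct}, $E$ has a basis consisting of the $c_X$ for filters $X$ and certain $c_X$ with $\#X\le2$. Relation (R0) eliminates the latter. By Lemma \ref{lem:rewrite}, the presented algebra is then spanned by normal words, and these map to a basis of $A_w$.
\end{proof}

\section{Higher syzygies}\label{sec:syz}

\subsection{The bar complex}
Fix $i\ge1$. A cluster $X$ is of \strong{type I} if $\#X=i$ and every subcluster with at most two wheels fits. It is of \strong{type II} if deleting its $i-1$ least wheels leaves a filter. No cluster has both types.

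\begin{prop}\label{prop:tor}
The group $\Tor_i$ is concentrated in length $i$. Its summand for a cluster $X$ is free of rank one if $X$ has type I or II, and is zero otherwise.
\end{prop}
\begin{proof}
Fix $X$ and a length $k$. The corresponding summand of the bar complex has a basis of tensors $v_1\otimes\dots\otimes v_i$ of nonempty normal words. Filter it by the juxtaposed word $v=v_1\cdots v_i$. By Lemma \ref{lem:rewrite}, this is a filtration by subcomplexes. In the associated graded complex, the product of two normal words is their juxtaposition if that is normal, and is zero otherwise.

The summand for $v$ therefore has one basis element for each set of cuts between letters of $v$ that includes a cut at every forbidden pair. Its differential removes a cut at a pair that is not forbidden. Up to a shift, this is a tensor product of acyclic two-term complexes, one for each adjacent pair that is not forbidden. It has homology only if all $k-1$ pairs are forbidden, and then the homology is free of rank one in bar degree $k$. Since the first page lies in a single bar degree, the spectral sequence degenerates.

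A word of length $i$ in which every adjacent pair is forbidden has the form $a_1\cdots a_{i-1}g$, with wheels $a_1<\dots<a_{i-1}<\min g$. It is determined by its cluster and $i$. The clusters which occur with $g$ a wheel are those of type I, and the clusters which occur with $g$ a filter are those of type II.
\end{proof}

\begin{rmk}\label{rmk:general}
Propositions \ref{prop:basis} and \ref{prop:tor} use little about the wheels. Let any set of symbols be given, each with a nonempty finite label set, and form clusters from them. Consider a differential graded algebra over $\Z$ or a field, freely generated by elements $(X)$ with $\partial(X)=\sum\pm(Y\mid Z)$, where only products with disjoint label sets are formed. Whatever the signs and degrees, both proofs apply to the subalgebra generated by the clusters that fit. The relations still come from $\partial^2=0$ and have the same terms, with coefficients $\pm1$.
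\end{rmk}

\subsection{Proofs of main theorems}
\begin{proof}[Proof of Theorem \ref{thm:pres}]
Only Koszulness remains. The algebra $A_w$ is graded by length and generated in length one. It is therefore isomorphic to $\gr A_w$ once the symmetric group actions are forgotten. This isomorphism identifies the bar complexes, so Proposition \ref{prop:tor} applies to $\gr A_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:syz}]
A wheel on $k$ disks has degree $k-1$, and a filter on $k$ disks has degree $k-2$. Clusters of types I and II on $n$ disks thus contribute in degrees $n-i$ and $n-i-1$, respectively. Translating clusters into permutations gives the stated ranks.

For type I and $i=1$, the condition is just $1\le n\le w$. For $i\ge2$, the inequality $\lambda_1+\lambda_2\le w$ forces $\lambda_2\le h$, so $i\le n\le w+(i-2)h$. The sizes $w-h,h,\dots,h$ attain the upper bound, and removing one disk at a time gives every value down to $i$.

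For type II, the $m-i\ge2$ largest wheels fit together. Each of the other $i$ wheels therefore has at most $h$ disks, and $n\le w+ih$. The $m-i+1$ largest wheels have at least $w+1$ disks, so $n\ge w+i$. All values in this range occur: take wheels of sizes $w-h$ and $h$, and $i$ more wheels of arbitrary sizes between $1$ and $h$.

The statements about presentations follow from Theorem \ref{thm:equiv-pres} and \eqref{eq:hopf}.
\end{proof}

\section{The symmetric group action}\label{sec:action}

\subsection{Syzygies as integral representations}
Let $\bar\Delta^{(k)}\colon\bar C\to\bar C^{\otimes k}$ be the iterated reduced coproduct, with $\bar\Delta^{(1)}$ the identity. Define FB-submodules of $\bar C$ by
\[F_k=\ker\bar\Delta^{(k+1)},\qquad C^{[k]}=\{c:\bar\Delta^{(k+1)}c\in (C_{\le w})^{\otimes(k+1)}\}.\]
By \eqref{eq:coproduct}, $F_k$ is spanned by the $c_X$ with $\#X\le k$. Similarly, $C^{[k]}$ is spanned by $F_k$ and the $c_X$ for which $X$ fits after its $k$ least wheels are deleted. The quotient $F_i/F_{i-1}$ is the graded symmetric power of $L$:
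\[(F_i/F_{i-1})(n)=\bigoplus_{\pi}\bigotimes_{B\in\pi}L(B),\]
where $\pi$ runs over partitions of $\{1,\dots,n\}$ into $i$ blocks.

\begin{thm}\label{thm:action}
As $\Z[S_n]$-modules:
\begin{enumerate}[(a)]
\item the part of $\Tor_i(n)$ in degree $n-i$ is the summand of $(F_i/F_{i-1})(n)$ indexed by the partitions whose block sizes satisfy $\lambda_1+\lambda_2\le w$;
\item the part in degree $n-i-1$ is $\bigl((C^{[i]}+F_{i+1})/(C^{[i-1]}+F_{i+1})\bigr)(n)$.
\end{enumerate}
\end{thm}
\begin{proof}
These modules have bases indexed by clusters of types I and II, respectively. We construct equivariant maps from them to $\Tor_i$.

The bar complex of $\Omega C$ has an internal differential $\partial$ and a bar differential $\delta$. If $\bar\Delta^{(k)}c=\sum c_1\otimes\dots\otimes c_k$, put $\eta_k(c)=\sum(c_1)\otimes\dots\otimes(c_k)\in\mathsf B_k\Omega C$. Up to signs depending on $k$, these are the components of the canonical chain map $C\to\mathsf B\Omega C$ \cite[Ch.~2]{LV}. Thus
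\begin{equation}\label{eq:eta}
\partial\eta_k(c)=\pm\delta\eta_{k+1}(c).
\end{equation}
By the K\"unneth theorem, the $\partial$-homology of $\mathsf B_k\Omega_w$ is $\mathsf B_kA_w$.

The map $\eta_i$ is equivariant and kills $F_{i-1}$. If $X$ has type I, then $\eta_i(c_X)$ is the signed sum of all orderings of its wheels. This is a $\delta$-cycle in $\mathsf B_iA_w$ by (R1). This gives the map in (a).

For (b), let $c\in C^{[i]}$. Then $\zeta(c)=\delta\eta_{i+1}(c)$ lies in $\mathsf B_i\Omega_w$. It is killed by $\delta$, and by $\partial$ because of \eqref{eq:eta}, so it defines a class in $\Tor_i$. If $c\in C^{[i-1]}$, then $\eta_i(c)\in\mathsf B_i\Omega_w$ and $\zeta(c)$ is a $\partial$-boundary. If $c\in C^{[i]}\cap F_{i+1}$, then $\eta_{i+1}(c)$ is a sum of tensors of wheels, hence a $\partial$-cycle, and $\zeta(c)$ represents a $\delta$-boundary in $\mathsf B_iA_w$. So $\zeta$ descends to the quotient in (b).

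Let $X$ have type II, and compute $\zeta(c_X)$ as $\pm\partial\eta_i(c_X)$. The terms of $\eta_i(c_X)$ whose factors all fit contribute boundaries. Every subcluster with at most $\#X-i$ wheels fits, so each of the other terms consists of one filter and $i-1$ single wheels. Hence $\zeta(c_X)$ represents a nonempty signed sum of distinct tensors of $i$ letters.

In both cases the image of $c_X$ is a cycle of length $i$ with a coefficient equal to $\pm1$. There are no boundaries of length $i$ in $\mathsf B_iA_w$. The image of $c_X$ therefore generates the rank one summand of Proposition \ref{prop:tor}, and both maps are isomorphisms.
\end{proof}

\subsection{Equivariant generators}
The first implication below is an averaging argument, in the spirit of \cite{Waw}.

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Since all the groups involved are free, $A=A_w\otimes\Bbbk$ and $\gr A$ is Koszul.

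(i)$\Rightarrow$(ii). Let $C'$ be the free graded commutative twisted algebra on $L$, with $L$ primitive. It has a basis $c'_X$ satisfying \eqref{eq:coproduct}. A cluster that fits has at most $w$ wheels, so the symmetrization map
\[b_1\cdots b_m\mapsto\frac1{m!}\sum_{\tau\in S_m}\pm b_{\tau(1)}\cdots b_{\tau(m)}\]
is defined on $C'_{\le w}\otimes\Bbbk$. It is an equivariant coalgebra map to $C_{\le w}\otimes\Bbbk$. It sends $c'_X$ to $c_X$ modulo $F_{\#X-1}$, so it is an isomorphism. We may thus compute $A$ using $C'$, to which Remark \ref{rmk:general} applies. In $C'$, a relabeling of $c'_X$ is a combination of clusters with the same wheel sizes as $X$. The span of the letters is now invariant, so the grading by length is equivariant and $A\cong\gr A$.

(ii)$\Rightarrow$(iii). The projection has an equivariant section for $\gr A$.

(iii)$\Rightarrow$(i). Suppose that a prime $p\le w$ is not invertible in $\Bbbk$. After a change of coefficients, we may assume that $\Bbbk$ is a field of characteristic $p$. We tensor $C$ and $L$ with $\Bbbk$ from now on.

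Take $n=w+1$. Every two-wheel word on $n$ disks is normal. By Proposition \ref{prop:basis}, the degree $n-2$ part of $\bar A^2(n)$ is
\[\bigoplus L(S)\otimes L(T),\]
summed over the decompositions $\{1,\dots,n\}=S\sqcup T$ into nonempty sets. By (iii), there is an equivariant retraction $\rho$ of $H_{n-2}(\config(n,w);\Bbbk)$ onto this sum.

Now fix $S=\{1,\dots,p\}$, its complement $T$, and a wheel $b$ on $T$. For $c\in C(S)$, the chain $\partial(cb)$ is a cycle in $\Omega_w\otimes\Bbbk$. Define $r(c)\in L(S)$ to be $(-1)^p$ times the coefficient of $b$ in the $L(S)\otimes L(T)$ component of $\rho(\partial(cb))$. The map $r$ is $S_p$-equivariant. If $c$ is primitive, then
\[\partial(cb)=(-1)^p(c\mid b)\pm(b\mid c),\]
so $r(c)=c$. Thus $L(p)$ is a direct summand of $C(p)=\Bbbk[S_p]$. It is then projective, hence free, over the group algebra of a $p$-cycle. But its dimension $(p-1)!$ is not divisible by $p$.
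\end{proof}

\section{Other cross-sections}\label{sec:fiber}

In this section $\Conf(S)\subset M^S$ is the ordinary ordered configuration space of $M$, and $C_*$ denotes singular chains with coefficients in $\Bbbk$. Cross products of chains are formed with the Eilenberg--Zilber shuffle map, which is natural, associative and graded commutative.

\subsection{A permutohedral model}
The permutohedron $P(S)\subset\R^S$ is the convex hull of the bijections $S\to\{1,\dots,|S|\}$. Its faces correspond to ordered partitions $\sigma=(B_1\mid\dots\mid B_k)$ of $S$. The closed face $\sigma$ has dimension $|S|-k$ and lies in the convex open set
\[U_\sigma=\{x:x_s<x_t\text{ whenever $s$ is in an earlier block than }t\}.\]

Let $\cY$ be a contravariant functor from finite sets and injections to spaces, such as $\Conf$. Write $\cY_\sigma=\prod_t\cY(B_t)$. If $\sigma'$ is a face of $\sigma$, there is a restriction map $\cY_\sigma\to\cY_{\sigma'}$. Define
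\[\cK_w(\cY)(S)=\bigoplus_\sigma[\sigma]\otimes C_*(\cY_\sigma),\]
where $\sigma$ runs over the faces whose blocks have size at most $w$, and $[\sigma]$ is the oriented cell. The differential is the sum of the singular boundary and the cellular boundary, the latter combined with restriction. Concatenation of faces and the cross product make $\cK_w(\cY)$ a differential graded twisted algebra. Filtering by $\dim\sigma$ shows that a natural homotopy equivalence $\cY\to\cY'$ induces a quasi-isomorphism.

\begin{lem}\label{lem:model}
For any manifold $M$, the twisted algebras $H_*(\cK_w(\Conf))$ and $H_*(\config_M(-,w))$ are isomorphic.
\end{lem}
\begin{proof}
For each face $\sigma$ under consideration, $U_\sigma\times\Conf_\sigma$ is an open subset of $\config_M(S,w)$. Let $\sd\sigma$ be the barycentric subdivision of $[\sigma]$. Then $[\sigma]\otimes z\mapsto\sd\sigma\times z$ is an equivariant chain map.

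Filter the source by $\dim\sigma$. Filter the target by the open sets $O_p$ of configurations that occupy at least $|S|-p$ fibers. Let $U^0_\sigma\subset U_\sigma$ consist of the vectors that are constant on each block. Then $O_p\setminus O_{p-1}$ is the disjoint union of the sets $U^0_\sigma\times\Conf_\sigma$ with $\dim\sigma=p$, each of which is closed in $O_p$. By excision,
\[H_*(O_p,O_{p-1})=\bigoplus_{\dim\sigma=p}H_*\bigl((U_\sigma,U_\sigma\setminus U^0_\sigma)\times\Conf_\sigma\bigr).\]
Subtracting the mean on each block maps $U_\sigma$ onto a copy of $\R^p$ with convex fibers, and $U_\sigma^0$ is the fiber over $0$. This map embeds $\sigma$ as a polytope with $0$ in its interior. Hence $(\sigma,\partial\sigma)\to(U_\sigma,U_\sigma\setminus U^0_\sigma)$ is a homology equivalence, and our map is a quasi-isomorphism.

On configurations lying over $P(S)\times P(T)$, concatenation is homotopic to translating the second configuration by $|S|$. This translation identifies $\sigma\times\tau$ with the face $\sigma\mid\tau$, and $\sd\sigma\times\sd\tau$ with $\sd(\sigma\mid\tau)$. So the isomorphism is multiplicative.
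\end{proof}

\subsection{Cross-sections with a factor of $\R$}
To produce wheels in this setting, we use the twisted Poincar\'e--Birkhoff--Witt theorem; see Stover \cite{Sto}. We include the short proof of the form we need.

\begin{lem}\label{lem:pbw}
Let $H$ be a cocommutative twisted bialgebra over $\Z$ or a field, with each $H(S)$ free and $H(\emptyset)$ the ground ring. Let $L_H$ denote its primitives. Multiplying in increasing order of largest label gives an isomorphism
\[\mu\colon\bigoplus_\pi\bigotimes_{B\in\pi}L_H(B)\to H(S),\]
where $\pi$ runs over the set partitions of $S$.
\end{lem}
\begin{proof}
Order the blocks of each partition by largest label, and let $\Delta_\pi\colon H(S)\to\bigotimes_{B\in\pi}H(B)$ be the corresponding component of the iterated coproduct. On the summand indexed by $\pi'$, the map $\Delta_\pi\mu$ is zero unless $\pi'$ refines $\pi$, and is the inclusion if $\pi'=\pi$. Each $L_H(B)$ is a direct summand of $H(B)$, so this shows that $\mu$ is injective.

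Given $c\ne0$, let $m$ be the largest number of blocks in a partition with $\Delta_\pi c\ne0$. By cocommutativity, $m$ does not depend on how blocks are ordered. For every $\pi$ with $m$ blocks, maximality gives $\Delta_\pi c\in\bigotimes_B L_H(B)$. Subtracting $\sum_\pi\mu\Delta_\pi c$, summed over these $\pi$, lowers $m$. Surjectivity follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}(a)]
We first replace $\Conf$ by a strict monoid. Write $t_s$ for the coordinate of the point $s$ in the $\R$ factor of $M$. Let $\cY(S)\subset\Conf(S)$ consist of the configurations with $\min_s t_s=0$ in which consecutive values of $t$ differ by at most $1$. Translating, and shrinking every longer gap to length $1$, gives a deformation retraction $\nu\colon\Conf(S)\to\cY(S)$.

A point of $\cY(S)$ is determined by its coordinates in $N$ and the differences $t_s-t_{s'}$ truncated to $[-1,1]$, and $\nu$ does not change these data. So forgetting points and then applying $\nu$ makes $\cY$ a functor for which $\nu$ is natural. We may therefore work with $\cK_w(\cY)$. Define $\cY(S)\times\cY(T)\to\cY(S\sqcup T)$ by placing the second configuration after the first, with a gap of $1$. This product is associative, has the point $\cY(\emptyset)$ as a unit, and commutes with restriction.

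For each $q$, the singular $q$-simplices of $\cY$ now span a bialgebra as in Lemma \ref{lem:pbw}, with coproduct $y\mapsto\sum_{T\subset S}y|_T\otimes y|_{S\setminus T}$. Its primitives form a subcomplex $\mathcal L(B)\subset C_*(\cY(B))$ as $q$ varies. This consists of the chains killed by $\cY(B)\to\cY(T)\times\cY(B\setminus T)$ for every proper nonempty $T\subset B$. The isomorphisms of Lemma \ref{lem:pbw} commute with faces and degeneracies. By the Eilenberg--Zilber theorem, multiplication gives a quasi-isomorphism
\[\bigoplus_\pi\bigotimes_{B\in\pi}\mathcal L(B)\to C_*(\cY(S)).\]
In particular, $H_*(\mathcal L(B))$ is a summand of $H_*(\Conf(B))$, and so is free of finite rank. For each $B$, choose cycles $z_b\in\mathcal L(B)$ representing a basis, and call the indices $b$ wheels. For a cluster $X$, let $z_X$ be the product of its cycles in increasing order of largest label. By the K\"unneth theorem, the $z_X$ represent a basis of $H_*(\cY(S))$.

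Restriction to $\cY(T)\times\cY(S\setminus T)$ kills $z_X$ if $T$ separates the labels of some wheel, by naturality of the cross product. Otherwise $T$ is the label set of a subcluster $Y$, and $z_X$ restricts to $\pm z_Y\times z_{X-Y}$. Hence the elements $(X)=[P(S)]\otimes z_X$ of $\cK_\infty(\cY)$ satisfy
\[\partial(X)=\sum_{X=Y\sqcup Z}\pm(Y\mid Z).\]
Those for which $X$ fits freely generate a subalgebra of $\cK_w(\cY)$, with the symmetric group actions forgotten. Filtering by $\dim\sigma$ shows that its inclusion is a quasi-isomorphism.

By Remark \ref{rmk:general}, $\gr A$ is Koszul and $\Tor_i^A$ has a basis indexed by clusters of types I and II. As in the proof of Theorem \ref{thm:syz}, these have at most $w+ih$ labels. There are finitely many wheels on each label set, so the rank is finite. Finite presentation follows from \S\ref{S:tor}.
\end{proof}

\subsection{Failure of finite generation}
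We use the following example of Roos \cite{Roos}: there is a finite-dimensional commutative $\Q$-algebra $R=\Q\oplus R_1\oplus R_2$, graded and generated by $R_1$, whose Yoneda algebra $\Ext_R(\Q,\Q)$ is not finitely generated. Put $V=R_1^*$, and regard $R_2^*$ as a space of symmetric tensors in $V\otimes V$. The Yoneda algebra is the homology of the cobar construction on $R^*$. This is the free algebra on odd generators $V\oplus R_2^*$, with differential given by the inclusion $R_2^*\to V\otimes V$.

\begin{proof}[Proof of Theorem \ref{thm:fiber}(b)]
All coefficients are rational. Choose a symmetric surjection $\beta\colon V\otimes V\to V'$ such that the symmetric tensors in $\ker\beta$ are exactly $R_2^*$. By attaching $4$-cells to a wedge of $2$-spheres along sums of Whitehead products, we obtain a finite complex $K$ whose cup product $H^2\otimes H^2\to H^4$ is $\beta$. For large odd $d$, the boundary of a smooth regular neighborhood of $K$ in $\R^{d+1}$ is a closed simply connected $d$-manifold with the same cohomology as $K$ through degree $4$. Let $M$ be the complement of a point in it.

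By Poincar\'e duality, the top nonzero homology group of $M$ is $H_{d-2}(M)=V$, and the intersection product on it is $\pm\beta$. The Thom isomorphism for the diagonal gives an exact sequence
\[H_{2d-4}(\Conf(2))\xrightarrow{\ \iota_*\ }H_{2d-4}(M\times M)=V\otimes V\xrightarrow{\ \pm\beta\ }H_{d-4}(M).\]
So the image of $\iota_*$ in this degree is $\ker\beta$.

Let $e$ be the oriented edge $P(\{1,2\})$. Let $\Lambda$ be the free twisted algebra on $H_*(M)$, with one label, and $e\otimes H_*(\Conf(2))$, with two labels. Give it the differential $\partial(e\otimes v)=\partial e\otimes\iota_*v$. Choose linear maps $f_1$ and $f_2$ that assign representing cycles to classes in $H_*(M)$ and $H_*(\Conf(2))$, and a linear map $g$ with
\[\partial g(v)=\iota f_2(v)-(f_1\times f_1)\iota_*v.\]
By averaging, we may take $f_2$ and $g$ to be $S_2$-equivariant. Then $f_1$ and the assignment $e\otimes v\mapsto e\otimes f_2(v)-\partial e\otimes g(v)$ define a map $\Lambda\to\cK_2(\Conf)$ of differential graded twisted algebras. Filtering by $\dim\sigma$ shows that it is a quasi-isomorphism.

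Let $\Lambda'$ be defined in the same way from the generators $V$ and $e\otimes\ker\beta$. There is a map $\Lambda\to\Lambda'$ which projects $H_*(M)$ to $V$ and sends $v$ to the component of $\iota_*v$ in $V\otimes V$. An equivariant section of $\iota_*$ over $\ker\beta$ provides a right inverse. By Lemma \ref{lem:model}, $H_*(\Lambda')$ is therefore a quotient of $H_*(\config_M(-,2))$.

Finally, pass to the coinvariants $\bigoplus_n\Lambda'(n)_{S_n}$. This operation is exact and turns tensor products of FB-modules into ordinary tensor products. The transposition reverses $e$, and since $d-2$ is odd, it acts on $V\otimes V$ by the negative of the swap. So the coinvariants of $e\otimes\ker\beta$ are the symmetric tensors in $\ker\beta$, namely $R_2^*$. The two endpoints of $e$ contribute equally to the differential, which becomes $\pm2$ times the inclusion $R_2^*\to V\otimes V$. All generators have odd degree. After rescaling, we have the cobar construction on $R^*$.

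If $H_*(\config_M(-,2))$ were finitely generated, then so would be $H_*(\Lambda')$ and its algebra of coinvariants $\Ext_R(\Q,\Q)$. This contradicts the choice of $R$.
\end{proof}

\section{Open questions and further directions}\label{sec:open}

\begin{enumerate}
\item Theorem \ref{thm:syz} shows that the trivial module has finitely generated syzygies of all orders. For which $w$ and which coefficients does the same hold for every finitely presented module?
\item Which cross-sections $M$ give a finitely generated algebra? The circle, corresponding to points on a cylinder, is covered by neither part of Theorem \ref{thm:fiber}. Are there examples of infinite generation for each $w\ge3$?
\end{enumerate}

\end{document}
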